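\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Sharp Lower Bound on the Far-Infrared Absorption of Clean and Dirty
Superconductors from Transmission Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the least absorption compatible with the power transmission $T$ of
a thin crystal, known over a finite frequency range. The derivation uses
causality, passivity and the exact slab formula, with no line shape,
relaxation rate or extrapolation. If $T/(1-T)$ rises with frequency, but no
faster than $\omega^2$, a metallic sample must absorb throughout the range.
The bound is stable against errors in $T$, and a single superconducting
response attains it at all frequencies. We also show that the absence of a
peak in the superconducting-to-normal transmission ratio, which has been
taken as evidence for gaplessness in Bi$_2$Sr$_2$CaCu$_2$O$_8$, is by itself
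compatible with a complete gap anywhere in the range.
\end{abstract}

\maketitle

Far-infrared transmission is one of the oldest tests for a superconducting
gap. In conventional films the ratio $T_s/T_n$ of superconducting to normal
transmission peaks near the gap frequency \cite{glover}. The lack of a gap
feature in the cuprates was at first attributed to a small scattering rate
\cite{kamaras}. Mandrus {\it et al.} \cite{mandrus} raised that rate in
Bi$_2$Sr$_2$CaCu$_2$O$_8$ and still found no peak. After comparing the data
with four trial conductivities, they concluded that a gap is either absent
or much smoother than in BCS theory. Since then $d$-wave pairing has been
established \cite{tsuei}. Residual low-frequency absorption has been measured
with phase-sensitive methods \cite{corson}, and it has been modeled in
disordered $d$-wave \cite{leehone} and $s$-wave \cite{neverov}
superconductors.

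These advances do not tell us how much absorption a transmission spectrum
proves. There are three difficulties. First, a fit tests only the functions
that were tried. Second, it may need a low-temperature relaxation rate that
has to be inferred from the normal state. Third, a Kramers-Kronig analysis
needs a model or an extrapolation outside the measured range \cite{kk}.
Extrapolation-free results do exist. The closest are the dispersion bounds of
Milton, Eyre and Mantese \cite{milton} and the sum-rule analysis of Kuzmenko
{\it et al.} \cite{kuzmenko}, but both take real and imaginary parts of the
response as input. Foster's theorem \cite{foster} can show that a sample is
not lossless on an interval, but it does not say where the loss lies or how
large it is.

In this Letter we bound the absorption at each frequency, over all passive
conductivities, using only the transmitted intensity in a finite window. For
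featureless spectra we show that the bound is positive and is attained. To
our knowledge no optimal bound of this kind has been given before. We then
use it to examine the peak criterion. The work is analytic, and no new
measurements are reported.

We consider a free-standing, homogeneous, nonmagnetic slab of thickness $d$
at normal incidence. Its local scalar conductivity is
$\sigma=\sigma_1+i\sigma_2$, and
$\epsilon=\epsilon_1+i\epsilon_2=1+4\pi i\sigma/\omega$. We call $\sigma$
{\it passive} if it is analytic with ${\rm Re}\,\sigma\ge0$ for
${\rm Im}\,\omega>0$, and real on the imaginary axis. This allows a
condensate, phonons, a mid-infrared band and any frequency-dependent
relaxation rate. Statements about a general $\sigma$ at real $\omega$ refer
to its boundary values and hold almost everywhere. The sample is
{\it metallic} where $\epsilon_1\le0$.

Put $\kappa=\omega d/c$ and
\begin{equation}
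w=(1-\epsilon)\kappa^2=-\frac{4\pi i\omega d^2}{c^2}\,\sigma
 =e^{\ell-i\delta}.
\end{equation}
At positive frequencies $\delta\in[0,\pi]$ is the loss angle,
$\tan\delta=\sigma_1/\sigma_2$. A London superconductor has
$w=d^2/\lambda^2$ and $\delta=0$. With $z=w-\kappa^2$,
$S=\sinh\sqrt z/\sqrt z$ and $C=\cosh\sqrt z$, the exact transmission is
\begin{equation}
T=\frac{4\kappa^2}{|H|^2},\qquad H=(w-2\kappa^2)S-2i\kappa C .
\label{slab}
\end{equation}

Let $T$ be known on a window $0<a\le\omega\le b$. Throughout, we assume that
on the window $T$ is absolutely continuous with square-integrable derivative,
and that
\begin{equation}
\kappa\le 0.1,\qquad \kappa^2\le T\le 0.1 .
\label{range}
\end{equation}
This is the regime of Ref.~\cite{mandrus}. For $d=2000$~\AA\ it allows $b$ up
to 795~cm$^{-1}$, and the lower limit on $T$ admits London slabs as thick as
$1.2\lambda$.

We first ask what one value of $T$ says about $w$. Let
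$Z=w\,\partial_wH/H$. We claim that
\begin{equation}
|Z-1|\le 3/5
\label{Z}
\end{equation}
for every $w$ with ${\rm Re}\,w\ge0$ that reproduces $T$. The product
$S=\prod_{n\ge1}(1+z/n^2\pi^2)$ gives
\begin{gather}
L\equiv\frac{S'}{S}=\sum_n\frac1{z+n^2\pi^2},\qquad
f\equiv\frac CS=1+2zL,\nonumber\\
f-zf'=1+2\sum_n\frac{z^2}{(z+n^2\pi^2)^2}.
\label{series}
\end{gather}
Since ${\rm Re}\,z\ge-0.01$, we have $|z+n^2\pi^2|\ge n^2\pi^2/1.0011$. Hence
$|L|\le0.167$, $|f'|\le0.335$ and $|f-zf'|\le1+0.0223|z|^2$. Also
$|S|\ge S(-0.01)>0.998$.

Write $H=S\,(w-g)$ with $g=2\kappa^2+2i\kappa f$, so that
\[
|g|\le2\kappa(1.1+0.334|z|)\le0.221+0.067|w| .
\]
By Eq.~(\ref{range}), $|H|\le2$. This forces $|w|<2.39$ and $|z|<2.4$, and
then $|g-wg'|\le2.48\kappa$. Therefore
\[
|Z-1|=\Big|wL+\frac{g-wg'}{w-g}\Big|
\le0.167|w|+\frac{2.48\kappa}{|w-g|}.
\]
For $|w|\le0.85$ we use $2\kappa/|w-g|=\sqrt T\,|S|\le0.317\times1.15$, and
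the right side is below $0.6$. For $0.85\le|w|\le2.4$ it is at most
$0.167|w|+0.248/(0.933|w|-0.221)$, a convex function that is below $0.58$ at
both ends. This proves Eq.~(\ref{Z}). The same estimates give
$|w|\ge2.7\kappa$.

Equation (\ref{Z}) implies ${\rm Re}\,Z\ge2/5$ and
$|{\rm Im}\,Z|\le k\,{\rm Re}\,Z$, with $k=3/4$. Along a ray of fixed
$\delta\in[0,\pi/2]$ the transmission starts at 1 and tends to 0. Since
$d\ln|H|={\rm Re}\,Z\,d\ell+{\rm Im}\,Z\,d\delta$, it can cross the measured
value only downward, and so crosses it exactly once. Call the crossing point
$\ell=\Lambda(\omega,\delta)$. It depends smoothly on $\kappa$, $T$ and
$\delta$, with
\begin{equation}
|\partial\Lambda/\partial\delta|\le k,\qquad
|\partial\Lambda/\partial\ln T|\le5/4 .
\label{lip}
\end{equation}
We extend $\Lambda$ continuously to all real $\delta$, making it independent
of $\delta$ for $\delta\le0$ and for $\delta\ge\pi/2$.

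The two end values have a simple meaning. We write
\begin{equation}
e^{\Lambda(\omega,0)}=\frac{d^2}{\lambda(\omega)^2},\qquad
e^{\Lambda(\omega,\pi/2)}=\frac{4\pi\omega d^2}{c^2}\,\Sigma(\omega).
\end{equation}
Thus $\lambda(\omega)$ is the penetration depth of the lossless slab, and
$\Sigma(\omega)$ the conductivity of the purely Ohmic slab, that would
transmit $T(\omega)$.

Causality links different frequencies. To use it we set
\begin{equation}
x+i\theta=\frac12\ln\frac{\omega^2-a^2}{b^2-\omega^2}.
\label{map}
\end{equation}
This maps the first quadrant of the $\omega$ plane onto the strip
$0<\theta<\pi/2$. The window becomes the lower edge. All unmeasured
frequencies, and the imaginary axis, go to the upper edge. Regarding
functions on the window as functions of $x$, we define $\delta_*$ by
\begin{gather}
\delta_*=K*\frac{d\ell_*}{dx},\qquad
\ell_*(x)=\Lambda\big(\omega(x),\delta_*(x)\big),\nonumber\\
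K(x)=\frac1\pi\ln\coth\frac{|x|}2 ,
\label{fixed}
\end{gather}
where $K*$ denotes convolution with $K$. With
$\delta_*^+=\max(\delta_*,0)$, we put
\begin{equation}
\sigma_{1*}(\omega)=\frac{c^2e^{\ell_*}}{4\pi\omega d^2}\,\sin\delta_*^+ .
\end{equation}
Only $T$ and $d$ enter these definitions. Our main results are as follows.
Here $H^1$ is the space of square-integrable functions of $x$ with
square-integrable derivative.

(I) {\it Equation (\ref{fixed}) has a unique solution in $H^1$, and iteration
from $\delta=0$ converges to it uniformly and geometrically. Let $\sigma$ be
any passive conductivity with transmission $T$ on the window. Suppose that
either $\delta_*\le\pi/2$ throughout the window, or $\epsilon_1\le1$
throughout the window. Then $\delta\ge\delta_*$ on the window, and}
\begin{equation}
\sigma_1(\omega)\ge\sigma_{1*}(\omega)
\label{bound}
\end{equation}
{\it wherever in the window the sample is metallic.}

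(II) {\it Suppose the spectrum is featureless, in the sense that}
\begin{equation}
T\ \ \text{and}\ \ Q\equiv\omega^2\,\frac{1-T}{T}\ \
\text{are nondecreasing.}
\label{flat}
\end{equation}
{\it Then $0<\delta_*\le\pi/2$ and $\sigma_{1*}>0$ for all $a<\omega<b$.
Moreover, for a suitable finite $\lambda_0>0$ the passive conductivity}
\begin{equation}
\sigma_*(\omega)=\frac{ic^2}{4\pi\lambda_0^2\omega}
+\frac{2i\omega}{\pi}\int_a^b\frac{\sigma_{1*}(\nu)\,d\nu}{\omega^2-\nu^2}
\label{extremal}
\end{equation}
{\it has exactly the transmission $T$ and the loss angle $\delta_*$ on the
window.}

A metallic sample with a featureless spectrum therefore has no gap extending
above $a$, however clean or dirty it is. The bound on $\delta$ cannot be
raised at any frequency. Nor can Eq.~(\ref{bound}) be improved where
$\sigma_*$ is itself metallic, and since $|w|\ge2.7\kappa$ this includes
every frequency with $\delta_*\le87^\circ$.

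For the third result write
$2\omega^2=a^2+b^2-(b^2-a^2)\cos\phi$, and let $\langle\cdot\rangle$ be the
average over $0<\phi<\pi$.

(III) {\it Let $\tilde T$ be a measured spectrum obeying our standing
assumptions, with error $\eta=\langle\ln^2(\tilde T/T)\rangle^{1/2}$. Let
$\tilde\delta_*$ and $\tilde\lambda$ be computed from $\tilde T$. Then}
\begin{equation}
\langle(\tilde\delta_*-\delta_*)^2\rangle^{1/2}\le5\eta .
\label{stable}
\end{equation}
{\it Under the hypotheses of (I), whether or not the spectrum is
featureless,}
\begin{equation}
\langle\delta\rangle\ge
\frac85\,\big\langle\cos\phi\,\ln(\tilde\lambda/d)\big\rangle
-\frac{\eta}{\sqrt2}.
\label{closed}
\end{equation}

We begin the proof of (I) by solving Eq.~(\ref{fixed}). The Fourier transform
of $K$ is $\tanh(\pi\xi/2)/\xi$. The map $m\mapsto K*m'$ therefore has
multiplier $i\tanh(\pi\xi/2)$ and does not increase the $L^2$ norm
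$\|\cdot\|$. Let $\Phi(\delta)=K*[\Lambda(\omega,\delta)]'$ for
$\delta\in H^1$. By Eq.~(\ref{lip}),
\begin{align*}
\|\Phi(\delta_1)-\Phi(\delta_2)\|&\le k\|\delta_1-\delta_2\|,\\
\|\Phi(\delta)'\|&\le N+k\|\delta'\| .
\end{align*}
Here $N$ is a constant times the norm of $(1+|dT/d\omega|)\,d\omega/dx$,
which is finite because $d\omega/dx$ is bounded. Also $\Phi(\delta)\in L^2$,
because $K$ is integrable.

The set of $\delta\in H^1$ with $\|\delta'\|\le N/(1-k)$ is closed in $L^2$,
and $\Phi$ is a contraction of this set into itself. So a fixed point exists,
and the first inequality makes it unique in $H^1$. Uniform convergence
follows from $\sup|m|^2\le\|m\|\,\|m'\|$. Like every function in $H^1$,
$\delta_*$ is continuous and vanishes as $x\to\pm\infty$.

Next we continue the solution to complex frequencies. Extend the bounded
function $\ell_*$ harmonically to the doubled strip $0<\theta<\pi$, with the
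same values on both edges. Let $\psi_*=\ell_*-i\delta_*$ be the analytic
function with this real part that is real on $\theta=\pi/2$. At height
$\theta$, the transforms of $\partial_x\ell_*$ and $\delta_*$ are the
transform of $\ell_*'(x)$ multiplied by
\[
\frac{\cosh\xi(\pi/2-\theta)}{\cosh(\pi\xi/2)}
\quad\text{and}\quad
\frac{\sinh\xi(\pi/2-\theta)}{\xi\cosh(\pi\xi/2)} .
\]
At $\theta=0$ this agrees with Eq.~(\ref{fixed}), so the notation is
consistent. By the Cauchy-Schwarz inequality, $\psi_*$ is bounded and
continuous up to the edge, and
\begin{equation}
|\psi_*'(x+i\theta)|\le{\rm const}\times\theta^{-1/2}
\quad(\theta\le\pi/2).
\label{holder}
\end{equation}

The central step is to compare $\psi_*$ with the unknown $\psi=\ln w$. Put
\[
F=i(\psi-\psi_*)=u+iv,\quad u=\delta-\delta_*,\quad v=\ell-\ell_* .
\]
In the strip $0<\theta<\pi/2$ we have $\delta=\pi/2-\arg\sigma-\arg\omega$,
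so passivity gives $|u|\le M$ for some $M$. On the upper edge $u\ge0$,
because $\delta_*=0$ there, while $\delta\ge0$ at real frequencies and
$\delta=0$ at imaginary ones.

Suppose $u<0$ at a point of the lower edge. Under either hypothesis of (I),
$\delta\in[0,\pi/2]$ at that point. Then $\ell=\Lambda(\omega,\delta)$, and
Eq.~(\ref{lip}) gives $|v|\le k|u|$. Almost all boundary values of $F$ thus
lie in
\[
E=\{u\ge0\}\cup\{-M\le u\le0,\ |v|\le k|u|\}.
\]
This set is a half plane and a triangle, which touch only at the origin.

The interior values of $F$ also lie in $E$. To see this, apply the map
$F\mapsto1/(F+M+1)$. It turns $F$ into a bounded analytic function, and
$E\cup\{\infty\}$ into a compact set $E'$ with connected complement. By
Runge's theorem \cite{rudin}, for each point outside $E'$ there is a
polynomial whose modulus is larger at that point than anywhere on $E'$. The
maximum principle, applied to this polynomial of $1/(F+M+1)$, shows that the
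point is not attained.

If $F$ is constant, the upper edge gives $u\ge0$. Otherwise the image of the
strip is open and connected. It then lies wholly in the open half plane or
wholly in the open triangle. In the second case $F$ would be bounded and would
vanish almost everywhere on the upper edge. It would then vanish identically
\cite{rudin}, a contradiction. Hence $u\ge0$, which is $\delta\ge\delta_*$.

To pass from $\delta$ to $\sigma_1$ we locate the zeros $z_j$ of $H$ at fixed
$\kappa$. The field
${\cal E}(r)=\cosh r\sqrt z-i\kappa\sinh(r\sqrt z)/\sqrt z$ obeys
${\cal E}''=z{\cal E}$, ${\cal E}'(0)=-i\kappa{\cal E}(0)$ and
${\cal E}'(1)-i\kappa{\cal E}(1)=H$. At a zero, integration by parts gives
\[
\int_0^1\big(|{\cal E}'|^2+z_j|{\cal E}|^2\big)dr
=i\kappa\big(|{\cal E}(0)|^2+|{\cal E}(1)|^2\big),
\]
so ${\rm Re}\,z_j\le0<{\rm Im}\,z_j$. Being entire of order $1/2$, $H$ is a
constant times $\prod_j(1-z/z_j)$. With $w=w_1-iw_2$, it follows that $|H|$
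increases strictly with both $w_1$ and $w_2$ in the metallic region
$w_1\ge\kappa^2$, $w_2\ge0$.

Suppose Eq.~(\ref{bound}) failed at a metallic frequency, and let
$w_*=e^{\psi_*}$. Then $w_2<w_{2*}$ and $0<\delta_*\le\delta<\pi/2$, so
$w_1=w_2\cot\delta<w_{2*}\cot\delta_*=w_{1*}$. This gives
$|H(w)|<|H(w_*)|$, although $w$ and $w_*$ both reproduce $T$. The proof of
(I) is complete.

For (II) we first show that Eq.~(\ref{flat}) makes $\lambda$ and $\Sigma$
strictly decreasing. For real $w\ge0$, Eq.~(\ref{slab}) reduces to
$|H|^2=4\kappa^2+w^2S^2$, that is,
\begin{equation}
w\,S(w-\kappa^2)=(2d/c)\sqrt Q .
\label{london}
\end{equation}
The left side increases with $w$ and decreases with $\kappa$, so $\lambda$
decreases.

For an Ohmic slab put $y=2\pi\Sigma d/c$ and $\mu=y-i\kappa$. Then
$z=\mu^2-y^2$ and $T=|C+\mu S|^{-2}$. Differentiating at fixed $y$ gives
\[
\frac{d}{d\kappa}\ln|C+\mu S|=2y^2\,{\rm Im}\frac{L}{\mu+f}.
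\]
By Eq.~(\ref{series}), $L$ lies in the open first quadrant, ${\rm Im}\,f<0$,
and ${\rm Re}\,f\ge\kappa\cot\kappa>0$. So $\mu+f$ lies in the open fourth
quadrant, and the derivative is positive. A fixed Ohmic slab thus transmits
less as $\omega$ grows. Since the given $T$ does not fall, $\Sigma$ must
decrease.

Now suppose that $\delta_*$ has a negative minimum at $x_0$. This is also the
minimum of its harmonic extension to $0<\theta<\pi/2$. Hopf's boundary lemma
\cite{hopf} gives $\delta_*(x_0,\theta)-\delta_*(x_0,0)\ge\beta\theta$ for
small $\theta$, with $\beta>0$. But on the edge near $x_0$ we have
$\ell_*=2\ln(d/\lambda)$, so $\ell_*'\ge0$ there. Its Poisson integral
$\partial_x\ell_*=-\partial_\theta\delta_*$ then has a nonnegative lower limit
at $x_0$ as $\theta\to0$. This contradicts Hopf's lemma, so $\delta_*\ge0$.

The same argument applies to $\psi_*-\ln\omega$. The harmonic function
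$\delta_*+\arg\omega$ equals $0$ or $\pi/2$ on the upper edge. A maximum of
$\delta_*(x)$ above $\pi/2$ would therefore be its maximum over the strip.
Near that point the conjugate function is
$\ell_*-\ln\omega=\ln\Sigma+{\rm const}$, which decreases along the edge.
Hopf's lemma is again contradicted, so $\delta_*\le\pi/2$.

It remains to exclude $\delta_*(x_0)=0$. In that case let
$G=i[\psi_*-\psi_*(x_0)]$. It is not constant, because
$\lambda(a)\ne\lambda(b)$, and so ${\rm Re}\,G=\delta_*>0$ inside the strip.
On the edge, Eq.~(\ref{lip}) and the decrease of $\lambda$ give
${\rm Im}\,G\ge-k\delta_*$ for $x>x_0$ and ${\rm Im}\,G\le k\delta_*$ for
$x<x_0$. With $\alpha=\arctan k$, this means $\arg G\ge-\alpha$ on the right
and $\arg G\le\alpha$ on the left. Since $\arg G$ is bounded, the Schwarz
formula gives, as $\theta\to0$,
\begin{align*}
\ln|G(x_0+i\theta)|
&=\frac1\pi\int_{-1}^1\frac{t\arg G(x_0+t)}{t^2+\theta^2}\,dt+O(1)\\
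&\ge\frac{2\alpha}{\pi}\ln\theta+O(1).
\end{align*}
Because $k<1$, we have $2\alpha/\pi<1/2$. This contradicts
$|G|\le{\rm const}\times\theta^{1/2}$, which follows from
Eq.~(\ref{holder}). Thus $\delta_*>0$.

Since $\delta_*\in[0,\pi/2]$, the function $w_*=e^{\psi_*}$ reproduces $T$ by
the definition of $\Lambda$. The doubled strip is the $\omega^2$ sphere cut
along $[a^2,b^2]$. On it $w_*$ is bounded and analytic, and it is positive at
real points. Cauchy's formula around the cut, subtracted at $\omega=0$, is
Eq.~(\ref{extremal}) with $\lambda_0^2=d^2/w_*(0)$. Its spectral weight is
nonnegative, so $\sigma_*$ is passive. This proves (II).

For (III) note that ${\rm sech}\,x=\sin\phi$, $\tanh x=-\cos\phi$ and
$d\phi={\rm sech}\,x\,dx$. The multiplier $i\tanh(\pi\xi/2)$ is analytic for
$|{\rm Im}\,\xi|<1$ and has unit modulus on ${\rm Im}\,\xi=\pm1/2$. On smooth
functions of compact support, $m\mapsto K*m'$ therefore preserves the $L^2$
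norms with weights $e^{\pm x}$, and hence the norm with weight $\cosh x$. The
map is antisymmetric, so by duality
$\langle(K*m')^2\rangle\le\langle m^2\rangle$ for every bounded $m$ with
$m'\in L^2$. Take $m=\tilde\ell_*-\ell_*$ and use Eq.~(\ref{lip}). The left
side $X$ of Eq.~(\ref{stable}) then obeys $X\le kX+5\eta/4$, which gives
$X\le5\eta$.

Fourier transformation also shows that $K*{\rm sech}^2={\rm sech}$.
Multiplying Eq.~(\ref{fixed}) by ${\rm sech}^2x$ and integrating by parts, we
find $\langle\delta_*\sin\phi\rangle=-\langle\ell_*\cos\phi\rangle$. Now
$|\ell_*+2\ln(\lambda/d)|\le k\delta_*^+$ and $\delta_*^+\le\delta$. Therefore
\[
2\langle\cos\phi\,\ln(\lambda/d)\rangle
\le\langle\delta\,(\sin\phi+k|\cos\phi|)\rangle
\le\tfrac54\langle\delta\rangle .
\]
Finally, $|\ln(\tilde\lambda/\lambda)|\le\frac58|\ln(\tilde T/T)|$ and
$\langle\cos^2\phi\rangle=1/2$. Equation (\ref{closed}) follows.

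Several tools in this argument are classical. The kernel $K$ is that of Bode's
gain-phase relation, and Bode also treated data given on complementary
frequency ranges \cite{bode}. The iteration parallels Theodorsen's method of
conformal mapping \cite{theo}. Extremal properties of nonlinear
Riemann-Hilbert problems are treated by Wegert \cite{wegert}. What is added
here is that the finite-window solution bounds every passive slab with the
same transmission, and that for featureless spectra it is itself a passive,
strictly absorbing superconductor.

The bound can capture most of the true absorption. Consider the thin, opaque
limit, in which $\Lambda$ does not depend on $\delta$. Take a two-fluid
conductor with relaxation rate $\gamma$ and superfluid fraction $p$, so that
$w\propto(\omega+ip\gamma)/(\omega+i\gamma)$. With $s=e^{x+i\theta}$ and
$s_\gamma^2=(a^2+\gamma^2)/(b^2+\gamma^2)$, the function
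$w_*\propto(s+is_{p\gamma})/(s+is_\gamma)$ has the same modulus on the window
and is positive on the upper edge. Hence, on the window,
\[
\delta_*=\arctan(s/s_{p\gamma})-\arctan(s/s_\gamma).
\]
For $\gamma=60$~cm$^{-1}$, $p=1/2$ and a window of 20--700~cm$^{-1}$, this
gives $\delta_*=12.5^\circ$ at 100~cm$^{-1}$. The true angle is $14.3^\circ$,
so the bound accounts for 88\% of $\sigma_1$ there.

We now return to the peak criterion. The same construction shows that a
complete gap need not produce any peak.

(IV) {\it Let the normal-state transmission $T_n$ be featureless on $[a,b]$,
and choose any $\omega_g\in(a,b)$. There is a passive conductivity with a
condensate, with $\sigma_1=0$ on $(0,\omega_g)$ and $\sigma_1>0$ on
$(\omega_g,b)$, for which $T_s/T_n<1$ on $[a,\omega_g)$ and $T_s/T_n=1$ on
$[\omega_g,b]$.}

To prove this, apply (II) to $T_n$ on the smaller window $[\omega_g,b]$. Only
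the inequality below $\omega_g$ needs checking. By Eq.~(\ref{extremal}), $w_*$
is real and decreasing there. Since $\delta_*$ vanishes at the ends of its
window, $w_*(\omega_g)=d^2/\lambda(\omega_g)^2$, with $\lambda$ computed from
$T_n$. For $a\le\omega<\omega_g$ it follows that
$w_*(\omega)>d^2/\lambda(\omega_g)^2>d^2/\lambda(\omega)^2$. Equation
(\ref{london}) then gives $T_s<T_n$.

An explicit case is the thin, opaque limit, where $T\propto|\sigma|^{-2}$,
with a constant normal conductivity $\sigma_n$ and $b\to\infty$:
\[
\sigma=\sigma_n\,\frac{i\omega_g+\sqrt{\omega^2-\omega_g^2}}{\omega}.
\]
Above the gap $|\sigma|=\sigma_n$, although $\sigma_1$ sets in with infinite
slope. Thus even an edge steeper than the BCS one can leave no peak.

The oscillator-strength sum rule does not remove the examples in (IV). Their
total strength is measured by $w_*(\infty)$, which is below $2.4$ by the
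maximum principle. The normal-state fit of Ref.~\cite{mandrus}, quoted below,
has $w(\infty)\approx11$. The difference can be placed in a line at very high
frequency, with an arbitrarily small effect on the window.

What does exclude a gap is a slow rise of the transmission. In a gap $w$ is
real and nonincreasing \cite{foster}, so for a metallic sample
Eq.~(\ref{london}) makes $Q$ decrease. As an illustration, take the 100~K fit
to the ion-irradiated crystal of Ref.~\cite{mandrus}. It has a Drude term
with plasma frequency 6600~cm$^{-1}$ and width 230~cm$^{-1}$, and an
oscillator at 3000~cm$^{-1}$ with strength 25500~cm$^{-1}$ and width
25000~cm$^{-1}$. For $d=2000$~\AA, Eq.~(\ref{slab}) gives $T_n=0.69$, $0.98$,
$1.44$ and $2.04$\% at 100, 200, 300 and 400~cm$^{-1}$. A gap above
400~cm$^{-1}$, with $T_s\le T_n$ at that frequency, then requires
$T_s/T_n\le0.19$, $0.53$ and $0.81$ at the three lower frequencies. A larger
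ratio at any one of them rules out such a gap, whatever the scattering rate.

In summary, a featureless transmission spectrum forces a metallic slab to
absorb throughout the measured window, and Eq.~(\ref{fixed}) gives the least
possible absorption. This replaces the comparison with trial conductivities in
Ref.~\cite{mandrus} by a statement about all passive ones, and it needs
neither added impurities nor a normal-state reference. We have not reanalyzed
the measured superconducting spectra, so Eq.~(\ref{flat}) remains to be
checked on them; any subinterval may serve as the window. The results assume a
uniform slab without pinholes. They cannot exclude a gap below $a$, and they
do not identify which excitations absorb. Within these limits, gaplessness can
be established quantitatively from the transmitted intensity alone.

\end{document}
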